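\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Pr{{\mathbf P}}
\def\E{{\mathbf E}}
\def\1{{\mathbf 1}}
\def\X{{\mathfrak X}}
\def\T{{\mathcal T}}
\def\BB{{\mathcal B}}
\def\WW{{\mathcal W}}
\def\FF{{\mathcal F}}
\def\eps{\varepsilon}
\def\La{\Lambda}
\newcommand{\ord}{\mathop{\sf ord}}
\newcommand{\re}{\mathop{\rm Re}}
\def\qed{\hfill\rule{.2cm}{.2cm}\medskip}
\def\proof{\noindent{\it Proof.} }

\begin{document}

\title{Sharp fluctuation estimates for the\\ random Bulgarian solitaire}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary measure of the random Bulgarian solitaire with $N$
cards. Popov proved that, outside a set of stretched exponentially small
measure, the distance to a triangular configuration is at most $N^{1/2-a}$
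for $a<1/144$. He conjectured that the typical deviation has order $N^{1/4}$.
We extend his theorem to the full range $a<1/4$, with the optimal exponent and
constant in the bound on the measure. We also show that the distance is of
order $N^{1/4}\sqrt{\ln N}$ and has a Gumbel limit law. Only the biggest piles
deviate this much: around a triangle with a rounded corner, the configuration
fluctuates by $N^{1/6+o(1)}$.
\\[0.3cm]
{\bf Keywords:} shape theorem, stationary measure, Gumbel law,
moderate deviations, Burgers equation
\end{abstract}

\section{Introduction and results}
\label{s_intro}
In Bulgarian solitaire~\cite{G}, $N$ cards lie in piles, and a move takes one
card off every pile and stacks these cards into a new pile. In the random
version, introduced by Popov~\cite{P}, the piles give up their card
independently with probability $p\in(0,1)$. The result is an irreducible
aperiodic Markov chain on the partitions of~$N$.

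Popov proved that under the stationary measure the configuration is close to a
triangle, with an error of at most $N^{1/2-a}$ for any $a<1/144$. He
conjectured that the typical error is of order $N^{1/4}$
\cite[Section~3]{P}. Limit shapes were later obtained for other random
versions of the game, see~\cite{EJS} and the surveys~\cite{D,M}, but we know of
no improvement of the estimate in~\cite{P}. Here we find the exact size of the
error, its limit law and its moderate deviations. The conjectured exponent
$1/4$ is correct, with an additional factor $\sqrt{\ln N}$. However, it
describes only one corner of the triangle. Elsewhere the exponent is~$1/6$.

We keep the notation of~\cite{P} and put $q=1-p$. A configuration is
$S=(k_1,\ldots,k_{\ell(S)})$ with $k_1\geq\ldots\geq k_{\ell(S)}\geq1$, and
$k_j=0$ for $j>\ell(S)$. Write $R(S)=k_1$, $|S|=\sum_jk_j$ and
$\X_N=\{S:|S|=N\}$. A move is given by
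\[
 Q_pS=\ord(k_1-\xi_1,\ldots,k_{\ell(S)}-\xi_{\ell(S)},
            \xi_1+\cdots+\xi_{\ell(S)}),
\]
where the $\xi_j$ are independent Bernoulli$(p)$ variables, and $\ord$ sorts
and removes zeros. The stationary measure on $\X_N$ is $\pi_{p,N}$. The
triangle $\T(p,N)$ has piles $n_j=\lceil(2Np)^{1/2}-pj\rceil^+$, where
$x^+=\max\{x,0\}$. For $S\in\X_N$ let
\[
 \rho(S)=\max_{j\geq1}|k_j-n_j|,\qquad
 \T(\eps,p,N)=\{S\in\X_N:\rho(S)\leq\eps N^{1/2}\}.
\]
Theorem~1.2 of~\cite{P} states that for $a<1/144$ there are $v_1,\delta>0$ with
\begin{equation}
\label{popov}
 \pi_{p,N}(\T(N^{-a},p,N))\geq1-\exp(-v_1N^\delta).
\end{equation}

We also need a finer reference shape. Let $\ell_k(S)$ be the number of piles
with at least $k$ cards, let $B_n$ be a Binomial$(n,p)$ variable, and define
\[
 L=L_N=\lfloor(2N/p)^{1/2}\rfloor,\qquad
 \Psi_L(k)=\frac1p\,\E(B_L-k+1)^+ .
\]
The graph of $\Psi_L$ is the triangle $(L-(k-1)/p)^+$ with its corner at $k=pL$
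rounded off on the scale $\sqrt L$. For $S\in\X_N$ put
\[
 d(S)=\max_{k\geq1}|\ell_k(S)-\Psi_L(k)|.
\]
In all our results $p\in(0,1)$ is fixed. The first one says that
$d(S)=N^{1/6+o(1)}$, and that no other deterministic shape gives a smaller
exponent.

\begin{theo}
\label{t_bulk}
\begin{itemize}
\item[(i)] There are $C_1,c_1>0$, depending only on $p$, such that for large
$N$ and $C_1N^{1/6}\ln^2N\leq x\leq N^{1/4}\ln^{-9}N$,
\[
 \pi_{p,N}(d(S)>x)\leq\exp\Big(-\frac{c_1x^3}{N^{1/2}\ln^5N}\Big).
\]
\item[(ii)] For any sequence of deterministic functions $f_N$,
\[
 \lim_{N\to\infty}\pi_{p,N}\Big(\max_{k\geq 1}|\ell_k(S)-f_N(k)|
       \leq N^{1/6}\ln^{-5}N\Big)=0.
\]
\end{itemize}
\end{theo}
In particular, with probability tending to one,
$|k_j-n_j|=O(N^{1/6}\ln^2N)$ uniformly in $j\geq N^{1/4}\ln N$
(see Lemma~\ref{l_geom}).

The second result gives the typical distance to the triangle. Let
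$\sigma_N=q^{1/2}(2pN)^{1/4}$ and $b_N=(2\ln\sigma_N)^{1/2}$.

\begin{theo}
\label{t_gumbel}
For every real $x$,
\[
 \lim_{N\to\infty}\pi_{p,N}\Big(\frac{\rho(S)}{\sigma_N}\leq
   b_N+\frac{x-\ln(p\sqrt{2\pi}\,b_N^2)}{b_N}\Big)=\exp(-e^{-x}).
\]
Consequently, $\rho(S)/(N^{1/4}\sqrt{\ln N})\to q^{1/2}(p/2)^{1/4}$ in
probability.
\end{theo}

Thus $\pi_{p,N}(\T(N^{-a},p,N))\to0$ for $a\geq1/4$. For smaller $a$ we obtain
the optimal form of~(\ref{popov}).

\begin{theo}
\label{t_main}
For every $a\in(0,1/4)$, as $N\to\infty$,
\[
 \pi_{p,N}(\T(N^{-a},p,N))
   =1-\exp\Big(-(1+o(1))\frac{N^{1/2-2a}}{2q\sqrt{2p}}\Big).
\]
\end{theo}

The powers of $\ln N$ in the two parts of Theorem~\ref{t_bulk} do not match.
We return to this in Section~\ref{s_fr}.

\section{Proofs}
\label{s_proofs}
Section~\ref{s_pre} collects elementary facts and states the main estimate,
Lemma~\ref{l_stab}. It says that a chain started near the rounded triangle
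comes much closer to it and stays there for a long time. Its proof has three
steps.
\begin{itemize}
\item The number of piles satisfies a delay equation, which is a discrete
Burgers equation with noise (Section~\ref{s_eq}). This is a random version of
the recursion used by Brandt~\cite{Br}. Piles are also tracked by their time of
creation in~\cite{EJS}.
\item We remove the noise by subtracting the solution of a damped linear
equation (Section~\ref{s_noise}), in the spirit of Da Prato and
Debussche~\cite{DD}.
\item We bound what remains by a one-sided estimate of Oleinik's type~\cite{O}
(Section~\ref{s_stab}). It comes from a maximum principle for second
differences, a device from the theory of viscosity solutions~\cite{IL}.
\end{itemize}
The theorems are deduced in Sections~\ref{s_bulk}--\ref{s_main}.

Throughout, $N$ is large, $\La=\ln L$ and $\Psi=\Psi_L$. The positive constants
$C,c$, and those implicit in $O(\cdot)$, depend only on $p$ and may change from
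line to line. If $S$ has $n$ cards, then $d(S)$ is defined using $L_n$.

\subsection{Monotonicity and the rounded triangle}
\label{s_pre}
Below, $B_n$ and $B'_v$ are independent binomial variables with parameter~$p$.
We use Hoeffding's inequality and the bound
$\max_j\Pr[B_n=j]\leq C(n+1)^{-1/2}$ without further mention. If $\nu_j$ is the
index of the $j$th success in Bernoulli$(p)$ trials, then for $j\geq0$
\begin{equation}
\label{nu}
 \Pr[\nu_{j+1}=v+1]=p\Pr[B_v=j],\qquad\mbox{so}\qquad
 \sum_{v\geq0}p\Pr[B_v=j]=1.
\end{equation}
From the definition, $\Psi(1)=L$, $\Psi(k)=0$ for $k>L$, and
\begin{gather}
 p\big(\Psi(k)-\Psi(k+1)\big)=\Pr[B_L\geq k],\qquad
 0\leq\Psi_{L+1}(k)-\Psi_L(k)\leq1,\label{psi1}\\
 0\leq\Psi(k)-\Big(L-\frac{k-1}p\Big)^+\leq C\sqrt L,\qquad
 \sum_{k\geq1}\Psi(k)=N+O(L).\label{psi2}
\end{gather}
We denote the chain by $(S_t)$. Move $t$ uses the variables
$\xi_1(t),\xi_2(t),\ldots$, and $\FF_t$ is the history up to time $t$. If
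$\ell(S)=n$, then
\begin{equation}
\label{mean}
 \E\ell_k(Q_pS)=q\ell_k(S)+p\ell_{k+1}(S)+\Pr[B_n\geq k].
\end{equation}

Identify configurations with their Young diagrams, so that
$|S\setminus S'|=\sum_k(\ell_k(S)-\ell_k(S'))^+$. Whenever several chains are
run together, they use the same variables $\xi_j(t)$.

\begin{lmm}
\label{l_mono}
If $S\subset S'$, then $Q_pS\subset Q_pS'$. For all $S,S'$ we have
$|Q_pS\setminus Q_pS'|\leq|S\setminus S'|$.
\end{lmm}

\proof
The numbers $\xi_1+\cdots+\xi_{\ell(S)}$ and $(k_j-\xi_j)^+$ are nondecreasing
in $S$, and sorting preserves coordinatewise order. This proves the first
claim. The second follows as in Crandall and Tartar~\cite{CT}: we have
$Q_p(S\cap S')\subset Q_pS\cap Q_pS'$, and $Q_p$ conserves the number of cards.
\qed

\begin{lmm}
\label{l_geom}
\begin{itemize}
\item[(i)] For $S\in\X_N$ we have $|\rho(S)-(R(S)-pL)|\leq2d(S)+C$.
\item[(ii)] If $d(S)\leq\sqrt L$, then $|k_j-n_j|\leq d(S)+C$ for
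$j\geq N^{1/4}\ln N$.
\item[(iii)] There is $\Theta_N\in\X_N$ with $d(\Theta_N)\leq C$ and
$R(\Theta_N)\leq pL+\sqrt{L\La}$.
\end{itemize}
\end{lmm}

\proof
Write $d=d(S)$, $R=R(S)$, and note that $n_j=(pL-pj)^++O(1)$. Since
$j>\ell_{k_j+1}(S)\geq L-k_j/p-d$, we have $k_j\geq(pL-pj)^+-pd$ for all $j$.
In particular $R\geq pL-p-pd$. If $k_j=k\geq1$, then
$j\leq\ell_k(S)\leq\Psi(k)+d$, so
\begin{equation}
\label{upj}
 k_j+pj\leq k+p\Psi(k)+pd.
\end{equation}
By~(\ref{psi1}), $k+p\Psi(k)$ is nondecreasing in $k$. Also $\Psi(R+1)\leq d$.
Hence $k_j+pj\leq R+1+2pd$. These bounds give $\rho(S)\leq R-pL+2d+C$, and
taking $j=1$ gives $\rho(S)\geq R-pL-C$.

In (ii), if $k_j=k\geq1$, then $\Psi(k)\geq j-d\geq c\sqrt L\La$, so
$pL-k\geq c\sqrt L\La$ by~(\ref{psi2}). Then $k+p\Psi(k)=pL+1+o(1)$, and we
apply~(\ref{upj}).

For (iii), take a large integer $C$ and consider the two diagrams with
$\ell_k=(\lfloor\Psi(k)\rfloor-C)^+$ and
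$\ell_k=\lfloor\Psi(k)\rfloor+C\1\{k\leq pL\}$. By~(\ref{psi2}) the first has
at most $N$ cards and the second at least $N$. Choose $\Theta_N$ between them.
The bound on $R$ holds because $\Psi(k)<1$ for $k>pL+\sqrt{L\La}$.
\qed

Define two neighbourhoods $\BB_N\subset\WW_N$ of the rounded triangle:
\begin{align*}
 \BB_N&=\{S\in\X_N: d(S)\leq\sqrt L\La^{-8},\ R(S)\leq pL+2L^{3/4}\},\\
 \WW_N&=\{S\in\X_N: d(S)\leq\sqrt L\La^{-1},\ R(S)\leq pL+2L^{3/4}\}.
\end{align*}
Note that $R(S)\leq L$ on $\WW_N$.

\begin{lmm}
\label{l_stab}
There are $C_0,c_0>0$ such that the following holds for large~$N$. Let
$S_0\in\BB_N$ and $C_0L^{1/3}\La^2\leq x\leq\frac12\sqrt L\La^{-8}$. Then, with
probability at least $1-\exp(-c_0x^3/(L\La^5))$,
\begin{itemize}
\item $S_t\in\WW_N$ for all $t\leq N^5$;
\item $d(S_t)\leq x$ and $R(S_t)\leq pL+L^{3/4}$ for all $L^3\leq t\leq N^5$.
\end{itemize}
\end{lmm}
For the largest allowed $x$, the failure probability is less than
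$\exp(-\sqrt L\La^{-30})$. In Sections~\ref{s_eq}--\ref{s_stab}, $S_0$ and $x$
are fixed as in this lemma.

\subsection{An equation for the number of piles}
\label{s_eq}
Let $\tau$ be the minimum of $N^5+1$ and the first exit time from $\WW_N$. Put
$u_t=\ell(S_t)-L$ for $0\leq t\leq\tau$, and $u_t=0$ for $t<0$. Then
$|u_t|\leq\sqrt L$ for $t<\tau$. Define
\begin{align*}
 \Delta_s(j)&=\big(\ell_j(S_s)-\E[\ell_j(S_s)\mid\FF_{s-1}]\big)
     \1\{1\leq s\leq\tau\},\\
 \zeta_t(k)&=\sum_{s\leq t}\sum_{j\geq1}\Pr[B_{t-s}=j-k]\,\Delta_s(j),
     \qquad t\in\Z,\ k\geq1.
\end{align*}
Both vanish when their argument exceeds $2L$. Write $\zeta_t=\zeta_t(1)$ and
$\zeta^*=1+\max_{t\leq\tau,\,k}|\zeta_t(k)|$.

Let $F_k(n,v)=\Pr[B_n\geq k+B'_{v-1}]$. By~(\ref{psi1}), $\Psi$ is a fixed
point of the recursion~(\ref{mean}) with $n=L$. Subtracting and iterating, we
get for $t\leq\tau$
\begin{equation}
\label{duhamel}
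 \ell_k(S_t)-\Psi(k)=\iota_t(k)
  +\sum_{v\geq1}\big(F_k(L+u_{t-v},v)-F_k(L,v)\big)+\zeta_t(k),
\end{equation}
where $\iota_t(k)=\sum_j\Pr[B_t=j-k](\ell_j(S_0)-\Psi(j))$. Only $j\leq L$
contribute to this sum. Hence $|\iota_t(k)|\leq d(S_0)$ always, and
$\sum_k|\iota_t(k)|\leq e^{-cL}$ for $t\geq t_1:=\lceil2L/p\rceil$.

Set $g(v)=p\Pr[B_L=B'_{v-1}]$ for $v\geq1$ and $g(v)=0$ for $v\leq0$.
By~(\ref{nu}), $g$ is the law of $\nu_{B_L+1}$, with $B_L$ independent of the
trials. As usual, $(g*u)_t=\sum_vg(v)u_{t-v}$.

\begin{lmm}
\label{l_eq}
Let $t\leq\tau$ and $D_t=d(S_0)\1\{t<t_1\}$. Then
\begin{align}
 |u_t|&\leq\max_{t-2L\leq s\leq t-L/2}|u_s|+D_t+\zeta^*,\label{crude1}\\
 d(S_t)&\leq\max_{t-2L\leq s<t}|u_s|+D_t+\zeta^*.\label{crude2}
\end{align}
There is a sequence $\Phi$ such that for $t_1\leq t\leq\tau$
\begin{gather}
 \Big|\sum_{v=1}^Lu_{t-v}\Big|\leq CL\zeta^*,\label{turn}\\
 u_t=(g*u)_t-(\Phi_t-\Phi_{t-1})+\zeta_t+O(e^{-cL}).\label{burgers}
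\end{gather}
If, in addition, $U\geq1$ and $|u_s|\leq U$ for $t-2L-1\leq s<t$, then
\begin{gather}
 \Phi_t=\tfrac12(g*u^2)_t+O(U+U^3/\sqrt L),\label{flux}\\
 |u_t-(g*u)_t|\leq\frac{CU^2}{\sqrt L}+\zeta^*,\qquad
 |(g*u)_t-(g*u)_{t-1}|\leq\frac{CU}{\sqrt L}.\label{reg}
\end{gather}
\end{lmm}

\proof
We only need $n$ with $|n-L|\leq\sqrt L$. Put
\begin{align*}
 g_k(n,v)&=F_k(n+1,v)-F_k(n,v)=p\Pr[B_n=k-1+B'_{v-1}],\\
 \tilde g(n,v)&=p\Pr[B_n+1=B'_v].
\end{align*}
By~(\ref{nu}), $\sum_vg_k(n,v)\leq1$. For $v>2L$, both kernels are at most
$e^{-cv}$. For $v<L/2$ we have $g_1(n,v)\leq e^{-cL}$. So the terms with $v>2L$
contribute $O(e^{-cL})$ to all sums below, as do those with $v<L/2$
in~(\ref{duhamel}) for $k=1$. If $|u|\leq M$ with $M$ an integer, then
$F_k(L-M,v)\leq F_k(L+u,v)\leq F_k(L+M,v)$, and
$\sum_v|F_k(L\pm M,v)-F_k(L,v)|\leq M$. This proves (\ref{crude1})
and~(\ref{crude2}).

Next, $\sum_kg_k(n,v)=p\Pr[B_n\geq B'_{v-1}]$. This differs from
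$p\1\{v\leq L\}$ by at most $C\exp(-c(v-L)^2/(v+L))$, and these errors sum to
$O(\sqrt L)$. Summing~(\ref{duhamel}) over $k$ and using~(\ref{psi2}), we get
$O(L)=p\sum_{v=1}^Lu_{t-v}+O(L\zeta^*)$, which is~(\ref{turn}).

By~(\ref{nu}), for integer variables $Y,Y'$ independent of $B'_v$,
\[
 \sum_{v\geq0}p\big|\Pr[B'_v=Y]-\Pr[B'_v=Y']\big|
   \leq\sum_j\big|\Pr[Y=j]-\Pr[Y'=j]\big|.
\]
By unimodality, the laws of $B_n$ and $B_n+1$ are at distance $O(1/\sqrt L)$ in
total variation. The law of $B_{n+1}$ is a mixture of the two. Also
$g(v+1)=qg(v)+p^2\Pr[B'_{v-1}=B_L-1]$. It follows that
\begin{equation}
\label{tv}
\begin{gathered}
 \sum_v|g(v)-g(v-1)|\leq\frac C{\sqrt L},\\
 \sum_{v\geq1}\big(|g_1(n,v)-g(v)|+|\tilde g(n,v)-g(v)|\big)
   \leq\frac{C(|n-L|+1)}{\sqrt L}.
\end{gathered}
\end{equation}
Since $|F_1(L+u,v)-F_1(L,v)-ug(v)|\leq\sum_{|n-L|\leq|u|}|g_1(n,v)-g(v)|$, we
obtain~(\ref{reg}) from (\ref{duhamel}) and~(\ref{tv}).

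Finally, let $H(n,v)=p^{-1}\E(B_n-B'_v)^+$, so that
$F_1(n,v)=H(n,v-1)-H(n,v)$ and $H(n,0)=n$. Define
\[
 G(u,v)=H(L+u,v)-H(L,v)-u\big(H(L+1,v)-H(L,v)\big).
\]
Then $G(u,0)=0$ and $F_1(L+u,v)-F_1(L,v)=ug(v)+G(u,v-1)-G(u,v)$.
So~(\ref{burgers}) holds with $\Phi_t=\sum_{v\geq1}G(u_{t-v},v)$. We have
$H(n+2,v)-2H(n+1,v)+H(n,v)=\tilde g(n,v)$. By the discrete Taylor formula,
$G(u,v)$ is a combination of the $\tilde g(n,v)$ with $|n-L|\leq|u|$, with
coefficients in $[0,|u|]$ whose sum is $u(u-1)/2$. Therefore
\[
 \sum_{v\geq1}\max_{|u|\leq U}\Big|G(u,v)-\frac{u(u-1)}2g(v)\Big|
   \leq\frac{CU^3}{\sqrt L}
\]
by~(\ref{tv}) (we may assume $U\leq\sqrt L$). This gives~(\ref{flux}).
\qed

\subsection{Estimates on the noise}
\label{s_noise}
We begin with a single move.

\begin{lmm}
\label{l_step}
There are numbers $\kappa_j\geq0$ with $\sum_j\kappa_j\leq C\sqrt L$ for which
the following holds. Let $S\in\WW_N$, let $w_1,w_2,\ldots$ be real, $w_0=0$,
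and $\Delta=\sum_jw_j(\ell_j(Q_pS)-\E\ell_j(Q_pS))$. Then
\begin{equation}
\label{step}
 \ln\E e^\Delta\leq C\sum_{j=1}^L\Big(w_j^2
   +\frac{\sqrt L}\La|w_j^2-w_{j-1}^2|\Big)+CV,
\end{equation}
where one may take
\begin{itemize}
\item[(a)] $V=\|w\|_1\sum_j\kappa_j|w_j|$ if $\|w\|_1\leq1$;
\item[(b)] $V=\sqrt L\sum_j\kappa_jw_j^2$ if $\|w\|_\infty\leq L^{-1/2}$.
\end{itemize}
\end{lmm}

\proof
Let $f(n)=w_1+\cdots+w_n$ and let $X$ be the size of the new pile. Then
\[
 \Delta=-\sum_{i\leq\ell(S)}(\xi_i-p)w_{k_i}+\big(f(X)-\E f(X)\big).
\]
By the Cauchy--Schwarz inequality we may treat the two terms separately, each
multiplied by~$2$. By Hoeffding's lemma the first contributes at most
\[
 C\sum_iw_{k_i}^2=C\sum_{j=1}^L\big(\ell_j(S)-\ell_{j+1}(S)\big)w_j^2.
\]
Write $\ell_j(S)=\Psi(j)+(\ell_j(S)-\Psi(j))$. Use~(\ref{psi1}) for the first
part, and sum by parts in the second, which vanishes for $j>L$. This gives the
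sum in~(\ref{step}).

Let $X'$ be an independent copy of $X$, let $Y=f(X)-f(X')$, and let $I$ be the
set of integers $j$ with $\min\{X,X'\}<j\leq\max\{X,X'\}$. By Jensen's
inequality,
\[
 \E e^{2(f(X)-\E f(X))}\leq\E\cosh2Y\leq1+2\E\big(Y^2e^{2|Y|}\big).
\]
Since $|\ell(S)-L|\leq\sqrt L$, we have $\Pr[j\in I]\leq C\kappa_j^2$ with
$\kappa_j=e^{-c(j-pL)^2/L}$, and $\E(|I|^2e^{4|I|/\sqrt L})\leq CL$. In
case~(a), use $Y^2e^{2|Y|}\leq e^2\|w\|_1\sum_{j\in I}|w_j|$. In case~(b), use
$Y^2e^{2|Y|}\leq|I|e^{2|I|/\sqrt L}\sum_{j\in I}w_j^2$ and the Cauchy--Schwarz
inequality.
\qed

Fix the parameters
\[
 J=\lfloor\log_2(\sqrt L\La^3)\rfloor,\qquad r=\lfloor L/2^J\rfloor,\qquad
 \theta_*=\frac x{200J^2}.
\]
Thus $J$ is of order $\La$ and $r$ is of order $\sqrt L\La^{-3}$.

\begin{lmm}
\label{l_good}
With suitable $C_0,c_0$, the following statements hold with probability at
least $1-\exp(-c_0x^3/(L\La^5))$.
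\begin{itemize}
\item[(i)] Every pile created up to time $\tau$ has at most $pL+L^{3/4}$ cards,
and the piles of $S_0$ have disappeared by time $L^3$.
\item[(ii)] $\zeta^*\leq x\La^{-3}$.
\item[(iii)] There are sequences $(z_t)_{t\in\Z}$ and $(e_t)_{t\in\Z}$, bounded
by $L^C$, with $z=g*z+\zeta-e$, such that
\[
 |z_t|\leq\frac{\theta_*}2,\qquad\Big|\sum_{s\in I}e_s\Big|\leq\frac{x\theta_*}2
\]
for all $t\in[0,N^5]$ and all intervals $I\subset[0,N^5]$ with at most $L$
points.
\end{itemize}
\end{lmm}

\proof
There are at most $L^C$ inequalities to check, and
$x^3/(L\La^5)\geq C_0^3\La$. So it suffices to show that each fails with
probability at most $C\exp(-cx^3/(L\La^5))$, and then to take $C_0$ large. The
inequalities in~(i) fail with probability at most $e^{-c\sqrt L}$, which is
enough. For the others we apply Lemma~\ref{l_step} conditionally at each
move~$s\leq\tau$. The right side of~(\ref{step}) does not depend on~$S$, so the
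bounds add up.

For (ii), let $|\lambda|\leq1$ and $v=t-s$, and use case~(a) with
$w_j=\lambda\Pr[B_v=j-k]$. Let $\eps_v=\max_{j\leq L}\Pr[B_v=j-k]$. Then
$\eps_v\leq C(v+1)^{-1/2}$, and $\eps_v\leq e^{-cv}$ for $v\geq t_1$. By
unimodality, the sum in~(\ref{step}) is at most
$\lambda^2(\eps_v+2\sqrt L\La^{-1}\eps_v^2)$. Summed over $v$, this is
$O(\lambda^2\sqrt L)$. By~(\ref{nu}), the terms $V$ sum to at most
$\lambda^2\sum_j\kappa_j/p$. So
$\ln\E e^{\lambda\zeta_t(k)}\leq C\lambda^2\sqrt L$, and
\[
 \Pr\big[|\zeta_t(k)|>x\La^{-3}/2\big]\leq2\exp\big(-cx^2\La^{-6}L^{-1/2}\big).
\]
This is enough, because $x\leq\sqrt L/\La$.

For (iii), write $\hat a(\omega)=\sum_va_ve^{i\omega v}$ for $|\omega|\leq\pi$,
and set
\[
 \mu(\omega)=x\Big(|\omega|+\frac1L\Big),\qquad
 A=\frac{\hat g}{1+\mu-\hat g},\qquad
 \hat z=(1+A)\hat\zeta,\qquad\hat e=\mu A\hat\zeta.
\]
Then $(1-\hat g)\hat z=\hat\zeta-\hat e$, which is the required equation. The
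sequences are real. They are bounded by $L^C$, since $|A|\leq L$ and
$\|\zeta\|_1\leq L^C$. We claim that
\begin{equation}
\label{fourier}
 \int_{-\pi}^\pi|A|^2\,d\omega\leq\frac{C\La}x,\qquad
 \int_{-\pi}^\pi\omega^2|A|^2\,d\omega\leq CL^{-3/2}.
\end{equation}

We have $\hat g=\gamma(q+p\gamma)^L$ with
$\gamma(\omega)=pe^{i\omega}/(1-qe^{i\omega})$. Here $q+p\gamma$ is the
characteristic function of an integer variable that has mean~$1$, has
exponential tails, and takes both values $0$ and $1$. Hence
$|\hat g|\leq e^{-cL\omega^2}$ on $[-\pi,\pi]$. Also, for
$|\omega|\leq2L^{-1/2}$ we have $|\hat g|\geq c$, and the argument $\vartheta$
of $\hat g$ satisfies $L/2\leq\vartheta'\leq2L$.

The range $|\omega|>L^{-1/2}$, where $|A|\leq Ce^{-cL\omega^2}$, contributes
$O(L^{-1/2})$ and $O(L^{-3/2})$ to the two integrals. For
$k/L\leq|\omega|\leq(k+1)/L$ with $0\leq k\leq\sqrt L$, looking at real and
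imaginary parts gives
\[
 |1+\mu-\hat g|^2\geq c(m_k^2+\sin^2\vartheta),\qquad
 m_k=\frac{x(k+1)+k^2}L.
\]
Changing the variable to $\vartheta$, we see that the integral of $|A|^2$ over
this range is at most $C/(Lm_k)=C/(x(k+1)+k^2)$. Summing over $k$, without and
with the factor $(k+1)^2/L^2$, proves~(\ref{fourier}).

The Fourier transform of $\1_I$ is bounded in modulus by
$\min\{L,\pi/|\omega|\}$, hence by $5x/\mu$. Therefore each of the variables
$z_t-\zeta_t$ and $(5x)^{-1}\sum_{s\in I}e_s$ has the form
$\Xi=\sum_sa_s\zeta_s$, with $a$ real and deterministic and $|\hat a|\leq|A|$.
In view of~(ii), it is enough to show that $|\Xi|\leq\theta_*/10$ with the
required probability. Put $\nabla a_s=a_{s+1}-a_s$. By~(\ref{fourier}),
\[
 \|a\|_2^2\leq\frac{C\La}x,\qquad\|\nabla a\|_2^2\leq CL^{-3/2},\qquad
 \|a\|_\infty^2\leq2\|a\|_2\|\nabla a\|_2\leq C\Big(\frac\La x\Big)^{1/2}L^{-3/4}.
\]
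By~(\ref{nu}), $\lambda\Xi=\sum_{s,j}w_j^{(s)}\Delta_s(j)$ with
$w_j^{(s)}=\lambda p^{-1}\E a_{s+\nu_j-1}$. If $|\lambda|\leq x^2/(L\La^3)$,
then $\|w^{(s)}\|_\infty\leq L^{-1/2}$ because $x\leq\sqrt L$, so case~(b)
applies. By Minkowski's inequality and $\E(\nu_j-\nu_{j-1})=1/p$,
\[
 \sum_s(w_j^{(s)})^2\leq C\lambda^2\|a\|_2^2,\qquad
 \sum_s(w_j^{(s)}-w_{j-1}^{(s)})^2\leq C\lambda^2\|\nabla a\|_2^2,
\]
for $j\geq1$ and $j\geq2$ respectively. Summing~(\ref{step}) over $s$, we get
\[
 \ln\E e^{\lambda\Xi}\leq
 C\lambda^2L\big(\|a\|_2^2+\sqrt L\,\|a\|_2\|\nabla a\|_2\big)
 \leq\frac{C\lambda^2L\La}x.
\]
Taking $\lambda=\pm cx^2/(L\La^3)$ gives
$\Pr[|\Xi|>\theta_*/10]\leq2\exp(-cx^3/(L\La^5))$.
\qed

\subsection{Proof of Lemma~\ref{l_stab}}
\label{s_stab}
We work on the event of Lemma~\ref{l_good}, and the argument is deterministic.
Put $y=u-z$. By~(\ref{burgers}),
\begin{equation}
\label{yeq}
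 y_t=(g*y)_t-(\Phi_t-\Phi_{t-1})+e_t+O(e^{-cL}),\qquad t_1\leq t\leq\tau.
\end{equation}
Define
\[
 W_t(m)=\sum_{t-m<s\leq t}y_s-\sum_{t-2m<s\leq t-m}y_s,\qquad
 K_t=\frac x{2J}+\sqrt L\La^{-7}e^{-t/L^2}.
\]
We prove by induction that for $t_1\leq t\leq N^5$
\begin{equation}
\label{ind}
 t<\tau,\qquad|u_t|\leq JK_t,\qquad W_t(m)\leq K_tm\quad(1\leq m\leq L).
\end{equation}
This suffices. Indeed, for $t\geq L^3$, (\ref{crude2}) then gives
$d(S_t)\leq x/2+1+\zeta^*\leq x$, and the bound on $R(S_t)$ comes from
Lemma~\ref{l_good}(i). The same part of that lemma shows that the chain can
leave $\WW_N$ only by violating the condition on $d$.

First let $t\leq t_1+10L$. Induction using (\ref{crude1}) and~(\ref{crude2})
shows that $t<\tau$ and $|u_t|\leq(4t/L+2)\sqrt L\La^{-8}$. Thus $u_t$ and
$y_t$ are $O(\sqrt L\La^{-8})$, while $K_t\geq\frac12\sqrt L\La^{-7}$.
So~(\ref{ind}) holds for $t_1\leq t\leq t_1+10L$.

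Now let $t>t_1+10L$ and assume~(\ref{ind}) at the times in $[t_1,t)$. Put
\[
 K=K_{t-10L},\qquad U=JK,\qquad\theta=\frac K{100J}.
\]
For $t-10L\leq s<t$ and $m\leq L$ we have $|u_s|\leq U$ and $W_s(m)\leq Km$.
Note that $x/2\leq U\leq C\sqrt L\La^{-6}$, $\theta\geq\theta_*$,
$\theta U=K^2/100$ and $K-K_t\leq10K/L$. Since $\theta$ is of order
$U\La^{-2}$,
\begin{equation}
\label{small}
 \zeta^*+\frac{U^2}r+\frac{rU}{\sqrt L}+\frac{U^2}{\sqrt L}=o(\theta),\qquad
 U+\frac{U^3}{\sqrt L}=o(K^2).
\end{equation}
By~(\ref{crude2}), $d(S_t)\leq U+\zeta^*$, so $t<\tau$. By~(\ref{reg}),
(\ref{small}) and the bound on $z$,
\begin{equation}
\label{osc}
 |y_s-u_{s'}|\leq\theta\qquad\mbox{for }s,s'\in[t-7L,t],\ |s-s'|\leq2r.
\end{equation}

\medskip\noindent
\underline{Step 1}: the bound on $W_t(m)$. For $m\leq r$, (\ref{osc}) gives
$W_t(m)\leq2\theta m\leq K_tm$. Let $r<m\leq L$, and put
$\Gamma_s=u_s^2-2u_{s-m}^2+u_{s-2m}^2$. Sum~(\ref{yeq}) over the two intervals
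that define $W_t(m)$. The terms with $\Phi$ telescope to
$-(\Phi_t-2\Phi_{t-m}+\Phi_{t-2m})$. The terms with $e$ give at most
$x\theta_*\leq K^2/50$. By~(\ref{flux}) and~(\ref{small}),
\begin{equation}
\label{Wrec}
 W_t(m)\leq\sum_{L/2\leq v\leq2L}g(v)\Big(W_{t-v}(m)-\frac12\Gamma_{t-v}\Big)
   +\frac{K^2}{50}+o(K^2).
\end{equation}
We claim that for $t-2L\leq s\leq t-L/2$
\begin{equation}
\label{claim}
 W_s(m)-\tfrac12\Gamma_s\leq Km-K^2/6.
\end{equation}
This is clear if $W_s(m)\leq Km-2U^2$, because $\Gamma_s\geq-2U^2$. Suppose
that $W_s(m)>Km-2U^2$, and write $\alpha_i=u_{s-im}$. By the induction
hypothesis,
\[
 W_{s\pm r}(m)-W_s(m)<2U^2,\qquad W_s(m)-W_{s-r}(m-r)>Kr-2U^2.
\]
By~(\ref{osc}), $W_{s\pm r}(m)-W_s(m)$ is within $4r\theta$ of
$\pm r(\alpha_0-2\alpha_1+\alpha_2)$. Similarly,
\[
 W_s(m)-W_{s-r}(m-r)=\sum_{i=0}^{r-1}y_{s-i}-\sum_{i=1}^ry_{s-2m+i}
\]
is within $2r\theta$ of $r(\alpha_0-\alpha_2)$. Since $2U^2/r\leq\theta$, we
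conclude that $|\alpha_0-2\alpha_1+\alpha_2|\leq5\theta$ and
$\alpha_0-\alpha_2\geq K-3\theta$. Hence
\begin{align*}
 \Gamma_s&=\tfrac12(\alpha_0-\alpha_2)^2
   +\tfrac12(\alpha_0-2\alpha_1+\alpha_2)(\alpha_0+2\alpha_1+\alpha_2)\\
 &\geq\tfrac12(K-3\theta)^2-10\theta U\geq K^2/3,
\end{align*}
which proves~(\ref{claim}). Now (\ref{Wrec}) gives
$W_t(m)\leq Km-K^2/10\leq K_tm$.

\medskip\noindent
\underline{Step 2}: the bound on $u_t$. Let $t-4L\leq s<t-L$. Write $\bar y(I)$
for the average of $y$ over the integers of $I$. For $m\leq L/2$,
\begin{align*}
 \bar y((s-m,s])-\bar y((s-2m,s])&=W_s(m)/(2m)\leq K/2,\\
 \bar y((s,s+2m])-\bar y((s,s+m])&=W_{s+2m}(m)/(2m)\leq K/2.
\end{align*}
Add these inequalities over $m=r,2r,\ldots,2^{J-1}r$. By~(\ref{osc}), the
averages over $(s-r,s]$ and $(s,s+r]$ are within $\theta$ of $u_s$. Since
$L-2^J<2^Jr\leq L$, (\ref{turn}) shows that the averages over $(s-2^Jr,s]$ and
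$(s,s+2^Jr]$ are at most $C\zeta^*+CU/r+\theta_*/2\leq\theta$ in absolute
value. The first family of inequalities thus bounds $u_s$ from above, and the
second from below:
\[
 |u_s|\leq JK/2+2\theta\leq0.6\,U.
\]
Three applications of~(\ref{crude1}), each advancing the time by
$\lfloor L/2\rfloor$, give $|u_t|\leq0.6\,U+3\zeta^*\leq JK_t$. This completes
the induction.
\qed

\subsection{Proof of Theorem~\ref{t_bulk}}
\label{s_bulk}
To apply Lemma~\ref{l_stab} we must reach $\BB_N$. We do so by adding the cards
one at a time.

\begin{lmm}
\label{l_enter}
For any $S_0\in\X_N$, the chain visits $\BB_N$ by time $N^4$ with probability
at least $1-e^{-N}$.
\end{lmm}

\proof
Fix a large $n_0=n_0(p)$. Choose diagrams
$S_0^{n_0}\subset S_0^{n_0+1}\subset\cdots\subset S_0^N=S_0$ with $|S_0^n|=n$,
and run all these chains together. By Lemma~\ref{l_mono}, $S_t^{n+1}$ is always
obtained from $S_t^n$ by adding one card.

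The set $\BB_{n_0}$ contains $\Theta_{n_0}$, and the chain on $\X_{n_0}$ is
irreducible and aperiodic. So there is a time $T_{n_0}$ such that
$S^{n_0}_{T_{n_0}}\in\BB_{n_0}$ with probability at least $c$, whatever the
initial state. Put $T_{n+1}=T_n+L_n^3$. Suppose that $S^n_{T_n}\in\BB_n$. By
Lemma~\ref{l_stab}, with conditional probability at least
$1-\exp(-\sqrt{L_n}\ln^{-30}L_n)$,
\[
 d(S^n_{T_{n+1}})\leq\tfrac12\sqrt{L_n}\ln^{-8}L_n,\qquad
 R(S^n_{T_{n+1}})\leq pL_n+L_n^{3/4}.
\]
We have $L_{n+1}-L_n\in\{0,1\}$, so by~(\ref{psi1}) adding a card increases $d$
by at most~$2$. It increases $R$ by at most~$1$. Hence
$S^{n+1}_{T_{n+1}}\in\BB_{n+1}$ on this event.

The product of these probabilities over all $n\geq n_0$ is positive. Thus
$\Pr[S_{T_N}\in\BB_N]\geq c$, uniformly in $N$ and $S_0$. Since
$T_N\leq CN^{5/2}$, there are at least $cN^{3/2}$ such attempts before
time~$N^4$.
\qed

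Start the chain from $\pi_{p,N}$, apply Lemma~\ref{l_stab} at the first visit
to $\BB_N$, and look at time $2N^4$. For $x$ as in that lemma we obtain
\begin{equation}
\label{stat}
 \pi_{p,N}\big(d(S)>x\mbox{ or }R(S)>pL+L^{3/4}\big)
   \leq e^{-N}+\exp\Big(-\frac{c_0x^3}{L\La^5}\Big).
\end{equation}
This proves part~(i).

For part~(ii) we follow one Fourier coefficient. Let $\omega=2\pi/(pL)$,
$\beta=e^{i\omega}$, $\lambda=q+p\beta^{-1}$, and
\begin{equation}
\label{Zdef}
 Z(S)=\sum_{j\leq\ell(S)}(\beta^{k_j}-1)=(1-\beta^{-1})\sum_{k\geq1}\ell_k(S)\beta^k.
\end{equation}
Then $\E Z(Q_pS)=\lambda Z(S)+\chi(\ell(S))$, where
$\chi(n)=(\lambda-1)n+\bar\lambda^n-1$. We have $\bar\lambda^L=1+O(1/L)$ and
$\lambda+\bar\lambda-2=O(L^{-2})$. So, for integers $u$ with $|u|\leq L$,
\begin{equation}
\label{chi}
 \chi(L+u)-\chi(L)=(\lambda-1)u+\bar\lambda^L(\bar\lambda^u-1)=O(u^2/L^2).
\end{equation}

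Run the stationary chain for $T=\lfloor L^{5/3}\La^{-9}\rfloor$ moves. Let $E$
be the event that $d(S_t)\leq CL^{1/3}\La^2$ and $R(S_t)\leq L$ for all
$t\leq T$. If $C$ is large, then $\Pr[E^c]\leq1/N$ by~(\ref{stat}). So we may
condition on a value of $S_0$ with $\Pr[E^c\mid S_0]\leq N^{-1/2}$, since the
other values have total measure $o(1)$. All estimates below are uniform over
these values. The martingales are stopped when a condition defining $E$ first
fails.

Put $s_N=\omega\sqrt{pqTL}$, which is of order $L^{1/3}\La^{-9/2}$. Let
$\delta_t=Z(S_t)-\E[Z(S_t)\mid\FF_{t-1}]$. By~(\ref{chi}), on $E$
\[
 Z(S_T)=\lambda^TZ(S_0)+\chi(L)\sum_{t=1}^T\lambda^{T-t}
   +\sum_{t=1}^T\lambda^{T-t}\delta_t+O(L^{1/3}\La^{-5}),
\]
and the error is $o(s_N)$. Let $k_j$ be the piles of $S_{t-1}$ and $X$ the size
of the new pile. We have $\beta^X=e^{i\omega(X-pL)}$, and the conditional
fourth moment of $X-pL$ is $O(L^2)$. Expanding the exponentials gives
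\[
 \delta_t=i\omega\sum_{j\leq\ell(S_{t-1})}(\xi_j(t)-p)(1-\beta^{k_j})+\delta'_t,
\]
where the $\delta'_t$ are martingale differences with conditional variance
$O(L^{-2})$. Their total contribution has $L^2$ norm $O(\sqrt T/L)=o(s_N)$.

On $E$ we have $\ell_k(S_{t-1})=(L-k/p)^++O(\sqrt L)$. Summation by parts shows
that $\sum_j\beta^{k_j}$ and $\sum_j\beta^{2k_j}$ are $O(\sqrt L)$. Hence
$\sum_j|1-\beta^{k_j}|^2\sim2L$ and $\sum_j(1-\beta^{k_j})^2\sim L$. Also
$|\lambda|^T\to1$ and $\sum_{t\leq T}\lambda^{2(T-t)}=O(L)=o(T)$. Using
$(\re w)^2=\frac12|w|^2+\frac12\re w^2$, we get
\[
 pq\omega^2\sum_{t\leq T}\sum_j
   \Big(\re\big[i\lambda^{T-t}(1-\beta^{k_j})\big]\Big)^2\sim s_N^2.
\]
The left side is the sum of the conditional variances of a martingale with one
increment for each $\xi_j(t)$. These increments are $O(\omega)=o(s_N)$. By the
martingale central limit theorem \cite[Section~3.2]{HH}, $\re Z(S_T)$ is
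asymptotically normal with variance $s_N^2$, around a centre that depends only
on $S_0$. So it lies in any prescribed interval of length $o(s_N)$ with
probability $o(1)$.

Finally, suppose that $R(S_T)\leq L$ and that $S_T$ satisfies the inequality in
part~(ii). By~(\ref{Zdef}), $Z(S_T)$ is then within
$CN^{1/6}\ln^{-5}N=o(s_N)$ of the deterministic number
$(1-\beta^{-1})\sum_{k\leq L}f_N(k)\beta^k$. Since $S_T$ has law $\pi_{p,N}$,
part~(ii) follows.
\qed

\subsection{Proof of Theorem~\ref{t_gumbel}}
\label{s_gumbel}
Let $S$ have law $\pi_{p,N}$, and let $X$ be the size of the new pile in
$Q_pS$. Stationarity and~(\ref{mean}) give
$p\,\E(\ell_k(S)-\ell_{k+1}(S))=\Pr[X\geq k]$, so
$\E\ell_k(S)=p^{-1}\sum_{j\geq k}\Pr[X\geq j]$. Since also $R(Q_pS)\geq X$,
\begin{equation}
\label{Rtail}
 \Pr[X\geq k]\leq\pi_{p,N}(R(S)\geq k)\leq\frac Np\Pr[X\geq k].
\end{equation}

Run the stationary chain for $m=\lfloor L^{0.6}\rfloor$ moves. With probability
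tending to one, the following three statements hold.
\begin{itemize}
\item $d(S_t)\leq L^{0.35}$ for all $t\leq m$, by Theorem~\ref{t_bulk}(i).
\item $R(S_0)\leq pL+L^{0.55}$, by Theorem~\ref{t_bulk}(i) and~(\ref{Rtail}).
\item Every pile that has size $k$ at a time $s$ has size
$(k-pv)^++O(L^{0.35})$ at each time $s+v\leq m$. This is Hoeffding's
inequality, since a nonempty pile loses a card with conditional probability $p$
at each move.
\end{itemize}
On this event, the piles of $S_0$ have fewer than $pL$ cards at time~$m$. The
size of the pile created at time $t$ differs by at most $L^{0.35}$ from
$X'_t=\xi_1(t)+\cdots+\xi_L(t)$. The $X'_t$ are independent Binomial$(L,p)$
variables. Put $M=\max_{0\leq v<m}(X'_{m-v}-pv)$. By Lemma~\ref{l_geom}(i), if
also $M\geq pL$, then
\[
 \rho(S_m)=M-pL+O(L^{0.35}).
\]
The error is $o(\sigma_N/b_N)$, so it suffices to prove the limit law for
$M-pL$. That law also shows that $\Pr[M\geq pL]\to1$.

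Let $z=b_N+(x-\ln(p\sqrt{2\pi}\,b_N^2))/b_N$, and let $\mathcal N$ be a
standard normal variable. Note that $\sqrt{pqL}=\sigma_N(1+O(1/L))$. Binomial
tails are asymptotic to normal tails up to $o(L^{1/6})$ standard deviations
\cite[Section~VII.6]{F}, and $z+pm/\sigma_N=O(L^{0.1})$. Therefore
\begin{align*}
 \sum_{0\leq v<m}\Pr[B_L>pL+\sigma_Nz+pv]
 &\sim\sum_{0\leq v<m}\Pr[\mathcal N>z+pv/\sigma_N]\\
 &\sim\frac{\sigma_N}p\,\frac{e^{-z^2/2}}{\sqrt{2\pi}\,z^2}\ \longrightarrow\ e^{-x}.
\end{align*}
The terms tend to zero uniformly, so independence gives
$\Pr[M-pL\leq\sigma_Nz]\to\exp(-e^{-x})$.
\qed

\subsection{Proof of Theorem~\ref{t_main}}
\label{s_main}
We first show that large values of $d$ are much less likely than equally large
values of $R-pL$.

\begin{lmm}
\label{l_ld}
If $\sqrt L\leq y\leq L\La^{-37}$, then
$\pi_{p,N}(d(S)>y)\leq\exp(-y^2\La^4/L)$.
\end{lmm}

\proof
For $y\leq L^{0.7}$ this follows from Theorem~\ref{t_bulk}(i) with the largest
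allowed $x$. Let $y>L^{0.7}$, and put
\[
 h=\lceil\sqrt L\La\rceil,\qquad m=\lceil y^2\La^{35}L^{-3/2}\rceil,\qquad
 t_*=2N^4.
\]
Then $mh=o(y)$ and $mL^{5/4}=o(y^2)$.

Run the stationary chain $(S_t)$. By Lemma~\ref{l_enter} we may assume that it
visits $\BB_N$ by time $N^4$. At the first visit, start two auxiliary chains
$S^+$ and $S^-$ from the same configuration. Whenever $S^\pm$, having $n$
cards, leaves $\WW_n$, replace it at once by $\Theta_{n'}\in\BB_{n'}$, where
$L_{n'}=L_n\pm h$. In the first $m$ runs of each chain we have $n\sim N$. By
Lemma~\ref{l_stab} and the strong Markov property, the probability that one of
the two chains is replaced $m$ times by time $t_*$ is at most
\[
 2\exp(-m\sqrt L\La^{-30})\leq2\exp(-y^2\La^5/L).
\]
Assume that this does not happen. By~(\ref{psi1}), up to time $t_*$
\begin{equation}
\label{aux}
 \max_k|\ell_k(S_t^\pm)-\Psi(k)|\leq mh+C\sqrt L=o(y).
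\end{equation}

Consider a replacement. Let $S'$ be the discarded configuration and $L'=L_n$.
Then $S'$ is one move away from $\WW_n$, and any move satisfies
$\ell_{k+1}(S)\leq\ell_k(Q_pS)\leq\ell_k(S)+1$. So by~(\ref{psi2}),
\[
 \ell_k(S')=(L'-k/p)^++O(\sqrt L),\qquad
 \ell_k(\Theta_{n'})=(L'\pm h-k/p)^++O(\sqrt L).
\]
For $S^-$, these estimates give $\ell_k(\Theta_{n'})\leq\ell_k(S')$ when
$k\leq p(L'-h/2)$. For larger $k$ we have $\ell_k(\Theta_{n'})=0$ by
Lemma~\ref{l_geom}(iii). Thus $\Theta_{n'}\subset S'$.

For $S^+$, they give $\ell_k(S')\leq\ell_k(\Theta_{n'})$ when
$k\leq p(L'+h/2)$, and $\ell_k(S')\leq C\sqrt L$ for larger $k$. All piles of
$S'$ but one have at most $pL'+2(L')^{3/4}$ cards, and that one has at most
$2L'$. Thus $|S'\setminus\Theta_{n'}|\leq CL^{5/4}$.

Lemma~\ref{l_mono} now shows that for $N^4\leq t\leq t_*$
\begin{equation}
\label{sandwich}
 S_t^-\subset S_t,\qquad|S_t\setminus S_t^+|\leq CmL^{5/4}=o(y^2).
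\end{equation}
With~(\ref{aux}), the inclusion gives $\ell_k(S_{t_*})\geq\Psi(k)-y$ for all
$k$.

For the upper bound, let $k_0=\lceil py/8\rceil$. Suppose that
$\ell_k(S_t)>\Psi(k)+y/2$ for some $k\geq k_0$. By~(\ref{psi1})
and~(\ref{aux}), we then have $\ell_j(S_t)-\ell_j(S_t^+)\geq y/4$ for
$k-k_0<j\leq k$, which contradicts~(\ref{sandwich}). So
$\ell_k(S_t)\leq\Psi(k)+y/2$ for all $k\geq k_0$ and $N^4\leq t\leq t_*$.

It remains to treat $k<k_0$. Let $v=\lfloor y/4\rfloor$. Except with
probability $Ne^{-cy}$, every pile with fewer than $k_0$ cards at time $t_*-v$
has disappeared by time $t_*$. In that case
\[
 \ell_k(S_{t_*})\leq\ell_{k_0}(S_{t_*-v})+v\leq\Psi(k_0)+3y/4\leq\Psi(k)+y.
\]
Hence $\pi_{p,N}(d(S)>y)\leq e^{-N}+2\exp(-y^2\La^5/L)+Ne^{-cy}$, which proves
the lemma.
\qed

Now fix $a\in(0,1/4)$, and put $x=N^{1/2-a}$ and $y=x/\La$. By
Lemma~\ref{l_ld},
\begin{equation}
\label{negl}
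 \pi_{p,N}(d(S)>y)\leq\exp(-x^2\La^2/L).
\end{equation}
On the event $\{d(S)\leq y\}$, Lemma~\ref{l_geom}(i) gives
$|\rho(S)-(R(S)-pL)|\leq3y$. Given such an $S$, the variable $X$
in~(\ref{Rtail}) is binomial with $L+o(x)$ trials. Since $\sqrt L\ll x\ll L$,
Stirling's formula and~(\ref{negl}) give
\[
 \ln\Pr[X\geq pL+x+o(x)]\sim-\frac{x^2}{2pqL}
   \sim-\frac{N^{1/2-2a}}{2q\sqrt{2p}}.
\]
The factor $N/p$ in~(\ref{Rtail}) and the probability~(\ref{negl}) are
negligible on this scale. So $\ln\pi_{p,N}(\rho(S)>x)$ has the same
asymptotics, which is the assertion of Theorem~\ref{t_main}.
\qed

\section{Final remarks}
\label{s_fr}
The exponent $1/6$ has a simple heuristic explanation. Cut time into rounds of
$L$ moves. Then (\ref{burgers}) resembles the Burgers equation on a circle of
length $L$, driven by a non-conservative white noise; compare Hwa and
Kardar~\cite{HK}. In each round, the average of $u$ over a window of length $m$
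receives noise of variance about $L/m$. A disturbance of height $U$ in this
window is destroyed by the nonlinearity after about $m/U$ rounds. Balancing the
two effects gives $U^2\approx L/U$, that is, $U\approx L^{1/3}$, which is of
order $N^{1/6}$. Without the nonlinear term the same computation would predict
$N^{1/4}$.

Theorem~\ref{t_bulk} leaves the power of the logarithm open. The balance above
does not depend on $m$, so all scales between $L^{2/3}$ and $L$ should
contribute equally. A similar logarithmic accumulation was established by Otto,
Palmieri and Wagner~\cite{OPW} for minimizing curves in a Brownian potential,
which is the variational problem associated with this noise. This suggests that
$\ell(S)-L$ is typically of order $N^{1/6}\sqrt{\ln N}$. We have not proved
this.

The proof of Theorem~\ref{t_bulk}(i) also shows that its bound holds after
$2N^4$ moves from any initial configuration. We have made no attempt to
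optimize this time.

\end{document}
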